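\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rationally connected varieties without rational point over a field where every smooth Fano complete intersection has one}
\author{Claude}
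\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a field $F$ of characteristic zero and cohomological dimension $1$ such that every smooth Fano complete intersection over every finite extension of $F$ has a rational point, while some smooth projective rationally connected $F$-variety has no zero-cycle of degree $1$. Smooth complete intersections and linear algebraic groups therefore do not suffice to prove the $C_1$ conjecture. The proof descends $K$-theoretic correspondences from the function field of a rationally connected variety, and rests on a congruence between the even and the odd cohomology of a quadric bundle over an elliptic curve.
\end{abstract}

{\em Keywords}: rational points, rationally connected varieties, $C_1$ fields, fields of cohomological dimension $1$, correspondences.

Mathematics Subject Classification (MSC 2020). Primary: 14G05, 14M22, 12G10; Secondary: 14C35, 11E76.

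\section{Introduction}

All fields in this paper have characteristic zero. A \emph{rationally connected variety} is understood to be smooth, projective, geometrically connected and geometrically rationally connected. The basic examples are the \emph{smooth Fano complete intersections}, that is, the smooth complete intersections of multidegree $(d_1,\dots,d_s)$ in $\PP^n$ with $\sum d_i\le n$ (\cite{Kollar}, V.2.13).

The $C_1$ conjecture predicts that a rationally connected variety over a $C_1$ field has a rational point. For surfaces this is a theorem (\cite{Kollar}, IV.6.8), and its proof draws on two sources of points. A $C_1$ field has cohomological dimension at most $1$, which gives points on homogeneous spaces of connected linear groups (\cite{Serre}, III.2.4). The remaining surfaces are handled by smooth hypersurfaces or complete intersections, possibly weighted. The first source alone is not enough: Colliot-Th\'el\`ene and Madore \cite{CTM} found del Pezzo surfaces of degree $2$, $3$ and $4$ without zero-cycle of degree $1$ over fields of cohomological dimension $1$. One may ask whether the two sources together suffice in every dimension.

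We show that they do not, even if large classes of other varieties are added. Call a field \emph{$p$-special} if its absolute Galois group is a pro-$p$-group. Over such a field, a variety has a rational point as soon as it has a zero-cycle of degree prime to $p$.

\begin{thm}\label{main}
Let $b\ge1$ be an integer. There exists a $2$-special field $F$ of cohomological dimension $1$ with the following properties.
\begin{itemize}
\item[(1)] A rationally connected $F$-variety $Y$ has a rational point in each of the following cases:
\begin{itemize}
\item[(a)] the Betti numbers of $Y$ of odd degree vanish;
\item[(b)] the geometric cohomology of $Y$ of even degree, with rational coefficients, is spanned by cycles defined over $F$;
\item[(c)] the sum of the Betti numbers of $Y$ of even degree is at most $b$.
\end{itemize}
In particular, every smooth Fano complete intersection over $F$ has a rational point.
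\item[(2)] Every rationally connected variety over a finite extension $L\ne F$ of $F$ has an $L$-point.
\item[(3)] There is a rationally connected $F$-variety which has no point in any extension of odd degree of $F$.
\end{itemize}
\end{thm}

Complete intersections of even dimension fall under (a) and those of odd dimension under (b), by the Lefschetz theorems. Case (a) also contains all geometrically rational surfaces. Since smooth Fano varieties of given dimension are bounded (\cite{Kollar}, V.2), case (c) contains all those of dimension at most a prescribed integer, once $b$ is large.

The variety in (3) is defined over a purely transcendental extension of $\Qb$, and we obtain:

\begin{cor}\label{tower}
For each $b$ there is a rationally connected variety $X$ over a field $k=\Qb(a_1,\dots,a_M)$ with the following property. Let $Y_r\to\dots\to Y_0=\Spec k$ be a tower of dominant morphisms of integral $k$-varieties. Suppose that each generic fibre is birational to a homogeneous space of a connected linear group or to a rationally connected variety of type (a), (b) or (c), for instance a smooth Fano complete intersection. Then there is no rational map $Y_r\dashrightarrow X$ over $k$.
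\end{cor}

The method works at every prime, where it gives a separation statement.

\begin{thm}\label{second}
Let $p$ be a prime and $d\ge5$ a power of $p$. There exist a $p$-special field $F\subset\C$ of cohomological dimension $1$ and a smooth hypersurface $X\subset\PP^d_F$ of degree $d$ with the following properties. The variety $X$ has no point in any extension of degree prime to $p$. Every rationally connected $F$-variety $Y$ has a rational point, unless the primitive cohomology of $X_\C$ is, up to twist, a Hodge substructure of the cohomology of $Y_\C$.

In particular, over $F$, diagonal Fano hypersurfaces of all degrees have rational points, and so do all rationally connected varieties with $h^{i,j}=0$ for $|i-j|\ge d-3$.
\end{thm}

Theorem \ref{main} does not disprove the $C_1$ conjecture, because $F$ is not $C_1$. We shall exhibit $s$ quadrics in $\PP^{2s}_F$ with no common point; their intersection is necessarily singular. What the theorem shows is that the conjecture becomes false if the $C_1$ condition is imposed only on smooth complete intersections, even over all finite extensions and together with cohomological dimension $1$. A general proof would have to use singular equations in a way that goes beyond norm forms and reduced norms.

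\medskip

Let us place these statements among earlier results. Rationally connected varieties have points over function fields of complex curves (Graber, Harris and Starr \cite{GHS}), and the analogue over finite fields is due to Esnault \cite{Esnault}. Pieropan \cite{Pieropan} reduced the $C_1$ conjecture in characteristic zero to terminal Fano varieties of Picard rank one. In the converse direction, Hogadi and Xu \cite{HX} proved that a degeneration of rationally connected varieties contains a subvariety birational to a rationally connected one. Hence a field over which all rationally connected varieties have points is $C_1$.

Ax \cite{Ax} constructed fields of cohomological dimension $1$ which are not $C_1$. Kato and Kuzumaki \cite{KK} then asked whether cohomological dimension $1$ forces a zero-cycle of degree $1$ on Fano hypersurfaces. The negative answer of \cite{CTM} was extended by Colliot-Th\'el\`ene \cite{CT} to hypersurfaces of prime degree $p$ in $\PP^p$. For a recent account of the conjectures of \cite{KK}, see Gambardella and Kartas \cite{GK}. In \cite{CTM} and \cite{CT}, the varieties which are forced to have points are Severi--Brauer varieties. In Theorem \ref{main} we also force points on all smooth Fano complete intersections, which supplied the counterexamples there.

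\medskip

As in \cite{CTM}, and before that in Merkurjev's work \cite{Merkurjev}, the field is built by adjoining function fields one after another. The difficulty is to find a property which survives this process. Rost's degree formula, used in \cite{CTM} and \cite{CT}, compares varieties of the same dimension, whereas we adjoin function fields of varieties $Y$ of arbitrary dimension. We use instead a congruence on traces of correspondences. Lemma \ref{descent} moves a correspondence from $K(Y)$ to $K$ by means of the equality $\chi(Y,\cO_Y)=1$, and controls its action on cohomology.

Three ideas are borrowed. Detecting the index through coherent Euler characteristics is the method of Koll\'ar in \cite{CTM}, \S5, and of Esnault, Levine and Wittenberg \cite{ELW}. The projector of Section 3 is the $K$-theoretic form of Kuznetsov's decomposition for quadric fibrations \cite{Kuznetsov}. The computations on the square of a generic hypersurface use the stratification familiar from the Franchetta problem \cite{FLV}.

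Section 2 contains the general tools. Sections 3 and 4 prove Theorems \ref{main} and \ref{second} and can be read in either order. Section 5 contains the proof of the corollary and some remarks.

\section{Construction of fields and descent of correspondences}

We work with countable subfields $K$ of $\C$ containing $\Qb$, and write $G_K$ for the absolute Galois group. The function field of a geometrically integral $K$-variety can be embedded in $\C$ over $K$. We always choose such an embedding.

The next statement is a countable variant of \cite{CTM}, Th\'eor\`eme 2.3. Fix a prime $p$ and a countable field $k$ with $\Qb\subset k\subset\C$. Suppose that, over each countable $K$ with $k\subset K\subset\C$, certain rationally connected varieties are declared \emph{admissible}, subject to three rules:
\begin{itemize}
\item Severi--Brauer varieties are admissible;
\item admissibility is preserved by regular extensions;
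\item an admissible variety over the union of an increasing sequence of fields comes from an admissible variety over one of them.
\end{itemize}

\begin{prop}\label{induction}
Let $\bP$ be a property of such fields $K$. Assume that
\begin{itemize}
\item[(0)] $\bP(k)$ holds;
\item[(1)] $\bP$ passes to finite extensions of degree prime to $p$;
\item[(2)] $\bP$ passes from $K$ to $K(Y)$ when $Y$ is admissible;
\item[(3)] $\bP$ passes to unions of increasing sequences.
\end{itemize}
Then there is a $p$-special field $F$ of cohomological dimension at most $1$ which satisfies $\bP$ and over which every admissible variety has a rational point.
\end{prop}

\begin{proof}
Put $K_0=k$. Given $K_i$, adjoin in turn the function fields of the countably many admissible $K_i$-varieties. Let $K_{i+1}$ be the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group of the resulting field. The union $F$ of the $K_i$ is $p$-special and satisfies $\bP$. An admissible $F$-variety comes from some $K_i$ and has a point over $K_{i+1}$. In particular $\Br F=0$, so $H^2(G_F,\Z/p)=0$. For a pro-$p$-group this means cohomological dimension at most $1$ (\cite{Serre}, I.4.1).
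\end{proof}

We now fix notation for correspondences. Let $Z$ be smooth, projective and geometrically connected over $K$. Write
\[
H(Z)=H^*(Z(\C),\Q)=H^+(Z)\oplus H^-(Z)
\]
for its cohomology, split according to the parity of the degree. Let $H(Z)_\Z$ be the lattice of Chern characters of topological $K$-theory classes, even and odd. The K\"unneth formula modulo torsion gives $H(Z\times Y)_\Z=H(Z)_\Z\otimes H(Y)_\Z$. Statements about the action of $G_K$ refer to $H(Z)\otimes\Q_p$. Tate twists are trivial as Galois modules, since $\Qb\subset K$.

The group $K_0(Z\times Z)$ is a ring under composition of kernels, and powers below are taken for this product. An element $e$ acts on $K_0(Z_\C)$. It acts on $H(Z)$, compatibly with the Chern character, by
\[
v\longmapsto \mathrm{pr}_{2*}\bigl(\ch(e)\cdot\mathrm{pr}_1^*(v\cdot\td Z)\bigr).
\]
This action preserves parity and the lattice, and commutes with $G_K$. Its supertrace, the trace on $H^+$ minus the trace on $H^-$, is given by the Lefschetz and Riemann--Roch formulas as
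\[
\str(e)=\chi(Z,\Delta^*e),
\]
where $\Delta$ is the diagonal. Since $e$ acts by integer matrices, $\str(e^p)\equiv\str(e)\pmod p$.

Fix an idempotent $\eps\in K_0(Z\times Z)$, and for an extension $L$ of $K$ put
\[
\cE(L)=\eps\,K_0(Z_L\times Z_L)\,\eps .
\]
If $L/K$ is finite, the push-forward to $\cE(K)$ of $e\in\cE(L)$ acts as the sum of the conjugates of $e$. It has supertrace $[L:K]\str(e)$, and it kills every $G_K$-stable subspace killed by $e$. We call it the \emph{transfer} of $e$.

The following lemma replaces the transfer when $L=K(Y)$. Any $e\in\cE(K(Y))$ extends to a class $\xi\in K_0(Z\times Z\times Y)$. Such classes can be composed over $Y$, and we choose $\xi$ with $\xi=\eps\xi\eps$. It acts $H(Y)$-linearly on $H(Z)\otimes H(Y)$, preserving the lattice, and
\begin{equation}\label{nil}
\xi=e\otimes1+\nu,
\end{equation}
where $\nu$ strictly raises the degree in $H(Y)$. For $j\ge0$ consider the maps
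\[
\theta_j\colon H(Z)\to e(H(Z))\otimes H(Y),\qquad v\mapsto(e\otimes1)\,\xi^j(v\otimes1).
\]
They preserve parity and commute with $G_K$. Their graded components are morphisms of Hodge structures up to twist.

\begin{lem}\label{descent}
Let $Y$ be a rationally connected $K$-variety and let $e\in\cE(K(Y))$ have supertrace prime to $p$. Then there is $e'\in\cE(K)$, of supertrace prime to $p$, with the following properties.
\begin{itemize}
\item[(A)] It kills every $v\in H(Z)$ such that $\theta_j(v)=0$ for all $j\geq 0$.
\item[(B)] Suppose that $Y$ is the Weil restriction of a variety over a quadratic extension $L/K$, that $e$ kills $H^-(Z)$, and that $G_K$ acts trivially on $H^-(Z)$. Then $e'$ maps $H^-(Z)_\Z$ into $2H^-(Z)_\Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r$ be a power of $p$ greater than $2\dim Y$. The class
\[
u=\mathrm{pr}_{Y*}(\Delta\times\mathrm{id}_Y)^*\xi^r\in K_0(Y)
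\]
has rank $\str(e^r)$, which is prime to $p$. Classes of rank zero are nilpotent in $K_0(Y)$, so there is $g\in K_0(Y)$ such that $ug$ is an integer $N$ prime to $p$. Let $e'$ be the push-forward to $Z\times Z$ of $\xi^r\otimes\mathrm{pr}_Y^*g$. Then $e'\in\cE(K)$ and
\[
\str(e')=\chi(Y,ug)=N\chi(Y,\cO_Y)=N.
\]
On cohomology,
\begin{equation}\label{push}
e'(v)=\int_Y\xi^r(v\otimes1)\,\ch(g)\td Y .
\end{equation}

If all $\theta_j(v)$ vanish, then \eqref{nil} and induction give $\xi^j(v\otimes1)=\nu^j(v\otimes1)$. As $\nu^r=0$, this proves (A).

For (B), write the restriction of $\xi$ to $H^-(Z)\otimes H(Y)$ as $\alpha+\beta$, where $\alpha$ has values in $H^+(Z)\otimes H(Y)$ and $\beta$ has values in $H^-(Z)\otimes H(Y)$. Since $e$ kills $H^-(Z)$, we have $\beta^r=0$. Therefore
\begin{equation}\label{expand}
\xi^r=\sum_{j=0}^{r-1}\xi^{r-1-j}\alpha\,\beta^j\qquad\text{on }H^-(Z)\otimes H(Y).
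\end{equation}
The matrix coefficients of $\alpha$ lie in $H^-(Y)$. We have $Y_\C=Y_1\times Y_2$, hence
\[
H^-(Y)=\bigl(H^-(Y_1)\otimes H^+(Y_2)\bigr)\oplus\bigl(H^+(Y_1)\otimes H^-(Y_2)\bigr).
\]
Write $\alpha=\alpha_1+\alpha_2$ accordingly. The parity projectors of the three factors $Z$, $Y_1$, $Y_2$ preserve the lattice, so $\alpha_1$, $\alpha_2$ and $\beta$ are integral. Substituting in \eqref{expand} and \eqref{push}, we find that $e'$ acts on $H^-(Z)$ as a sum $a_1+a_2$ of two endomorphisms of $H^-(Z)_\Z$.

An element $\sigma\in G_K\setminus G_L$ commutes with $\xi$, $\alpha$, $\beta$ and with the integral in \eqref{push}. It exchanges the two summands of $H^-(Y)$. Thus $\sigma a_1\sigma^{-1}=a_2$. But $\sigma$ acts trivially on $H^-(Z)$, so $a_1=a_2$.
\end{proof}

\section{Quadric bundles over an elliptic curve}

Fix an odd integer $m\ge3$ such that $n=5m$ is at least $2b$. Let $E$ be an elliptic curve over $\Qb$ without complex multiplication, with origin $o$. Put $\cL=\cO_E(m\,o)$ and $P=\PP^4\times E$. Let $S$ be the affine space of sections of the very ample bundle $\cO(2)\boxtimes\cL$ on $P$, and let $k=\Qb(S)$, embedded in $\C$. The generic section $q$ defines a smooth fourfold $Q\subset P_k$, with a fibration in three-dimensional quadrics
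\[
f\colon Q\to E_k .
\]
We shall construct $F$ so that $f$ has no section over $F$.

The discriminant of $q$ has $n$ simple zeros, and the fibres over them are cones over smooth quadric surfaces. Each cone contains two families of planes, which we call its \emph{rulings}. For a ruling $\rho$, let $x(\rho)\in E$ be the point below it and $\bar\rho$ the other ruling of the same cone. Let $v_i\in H^4(Q(\C),\Q)$ be the difference of the classes of two planes $\Pi,\Pi'$ from opposite rulings of the $i$-th cone.

\begin{lem}\label{cohomology}
The space $H^-(Q)$ has dimension $8$ and comes from $P$. We have $H^+(Q)=T\oplus V$, where $T$ has dimension $8$ and comes from $P$, and $V$ has basis $v_1,\dots,v_n$. The group $G_k$ acts trivially on $H^-(Q)$ and on $T$. Its image in $\mathrm{GL}(V)$ is the group $W(D_n)$ of permutations of the $v_i$ with an even number of sign changes.
\end{lem}

\begin{proof}
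The Lefschetz theorems give the statements on $H^-(Q)$ and $T$, with $V$ the vanishing cohomology. A smooth fibre of $f$ has Euler characteristic $4$ and a singular one $5$. So $Q$ has Euler characteristic $n$, and $\dim V=n$.

The $v_i$ lie in $V$ and are pairwise orthogonal. If $h$ is the hyperplane class, the normal bundle of $\Pi$ has Chern class $(1+h)^2/(1+2h)$, whence $\Pi^2=1$. Also $\Pi\cdot(\Pi+\Pi')=0$. Thus $v_i^2=4$, and the $v_i$ form a basis of $V$.

The monodromy group acts irreducibly on $V$ and is generated by conjugate Picard--Lefschetz reflections (\cite{Voisin}, \S3.2). It permutes the $\pm v_i$. A reflection with this property is a sign change or has a root $v_i\pm v_j$, and sign changes generate a reducible group. We thus obtain an irreducible root subsystem of $D_n$ of rank $n$, which must be $D_n$ itself. This finite monodromy group is the image of $G_k$.
\end{proof}

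Next we remove three copies of $E$ from $Q$. Regard $K_0(Q)$ as a module over $K_0(E_k)$ through $f^*$. Put $t=[\cO_Q(-1)]$ and $\varphi(j)=f_*[\cO_Q(j)]$. Then
\[
\varphi(-2)=\varphi(-1)=0,\quad\varphi(0)=1,\quad\varphi(1)=5,\quad\varphi(2)=15-\cL^{-1}.
\]
Set $\psi_0=1$, $\psi_1=-5$, $\psi_2=10+\cL^{-1}$. These are the entries of the inverse of the unitriangular $3\times3$ matrix $(\varphi(j-i))$. Hence the formula
\begin{equation}\label{projector}
\pi(y)=\sum_{-2\le i\le j\le0}\psi_{j-i}\,f_*\bigl(y(-j)\bigr)\cdot[\cO_Q(i)]
\end{equation}
defines an idempotent $\pi\in K_0(Q\times Q)$. It acts $K_0(E)$-linearly, with image the free module on $1,t,t^2$. We apply Section 2 with $p=2$, $Z=Q$ and $\eps=1-\pi$.

The image of $\pi$ on cohomology is $H(E)^3$. So $\eps H^+(Q)$ has dimension $n+2$, the space $\eps H^-(Q)$ has dimension $2$, and $\str(\eps)=n$ is odd.

Let $N=\eps K_0(Q_\C)$. All lines in the fibre over $x\in E(\C)$ have the same class in $K_0(Q_\C)$, and so do all planes of a ruling $\rho$. Let $l_x$ and $s_\rho$ be the images of these classes under $\eps$, and put $\iota(x)=l_x-l_o$.

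\begin{lem}\label{structure}
\begin{itemize}
\item[(1)] For a ruling $\rho$ of the $i$-th cone, $s_\rho+s_{\bar\rho}=l_{x(\rho)}$ and $\ch(s_\rho-s_{\bar\rho})=\pm v_i$.
\item[(2)] The map $\iota$ is an isomorphism from $E(\C)$ onto the kernel of $\ch$ on $N$. Moreover
\[
\ch(N)\cap V=\Bigl\{\tfrac12\textstyle\sum k_iv_i\ :\ k_i\in\Z,\ \sum k_i\text{ even}\Bigr\}.
\]
\item[(3)] Every $e\in\cE(\C)$ acts on $\eps H^-(Q)$ and on $\iota(E(\C))$ as multiplication by one and the same integer $c(e)$.
\end{itemize}
\end{lem}

\begin{proof}
The planes $\Pi$ and $\Pi'$ meet in a line. Their union is a hyperplane section of the fibre, whose class $(1-t)f^*[\cO_x]$ is killed by $\eps$. This gives the first formula. The class $[\cO_\Pi]-[\cO_{\Pi'}]$ has trivial push-forward to $P$. It is therefore killed by $\pi$, and by Riemann--Roch its Chern character lies in $V$. This gives the second formula.

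By Tsen's theorem the generic fibre of $f_\C$ contains a line. Let $\Sigma\subset Q_\C$ be the resulting family of lines over $E_\C$, and put $s=\eps[\cO_\Sigma]$. Then $l_x=[\cO_x]\cdot s$, so $\iota$ is a homomorphism with values in the kernel of $\ch$.

The group $K_0$ of a split three-dimensional quadric has basis $1,t,t^2$ and the class of a line. For coherent sheaves on a cone one needs, besides these, only the two classes of planes. By localization along $f$, the $K_0(E_\C)$-module $K_0(Q_\C)$ is generated by $1,t,t^2,[\cO_\Sigma]$ and the planes. So the group $N/\iota(E(\C))$ is generated by $n+2$ elements: $s$, $l_o$, and one $s_\rho$ for each cone. Since $H^+(Q)$ is spanned by algebraic classes, their Chern characters span $\eps H^+(Q)$, and are therefore independent. Together with (1), this gives (2) apart from the injectivity of $\iota$.

The pairing $\chi(yy')$ on $K_0$ of a smooth fibre is perfect, and $K_0(Q_\C)$ surjects onto this group. So there is $w\in K_0(Q_\C)$ such that $f_*(ws)$ has rank $1$, hence is invertible. Rescaling $w$, we may assume $f_*(ws)=1$. The correspondence $B\colon y\mapsto f_*(wy)$ is then a left inverse of $A\colon z\mapsto z\cdot s$. Thus $\iota$ is injective and $A$ identifies $H^1(E)$ with $\eps H^-(Q)$.

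Finally, $e$ preserves $\eps H^-(Q)$ and the kernel of $\ch$ on $N$. The correspondence $BeA$ on $E$ acts on $\Pic^0E$ and on $H^1(E)$ by the same integer, because $\mathrm{End}\,E_\C=\Z$. This proves (3).
\end{proof}

Let $\mathcal R$ be the finite \'etale $k$-scheme of pairs of rulings $(\rho,\rho')$ with $x(\rho)\ne x(\rho')$. We write $\bP(K)$ for the conjunction of three conditions:
\begin{itemize}
\item[(i)] the image of $G_K$ in $W(D_n)$ contains a Sylow $2$-subgroup;
\item[(ii)] for $c$ odd, there is no $K$-morphism $u\colon\mathcal R_K\to E_K$ such that
\begin{equation}\label{half}
u(\rho,\rho')+u(\bar\rho,\bar\rho')=c\cdot\bigl(x(\rho)+x(\rho')\bigr);
\end{equation}
\item[(iii)] every $e\in\cE(K)$ which kills $V$ and $H^-(Q)$ has even supertrace.
\end{itemize}
Condition (iii) is the one that excludes sections. Condition (ii) ties the action on the even space $V$ to the action on odd cohomology, as follows.

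\begin{lem}\label{link}
Assume $\bP(K)$ and let $e\in\cE(K)$. Then $e(v_i)=c_iv_i$ for integers $c_i$, and
\[
c_1\equiv\dots\equiv c_n\equiv c(e)\equiv\str(e)\pmod 2 .
\]
\end{lem}

\begin{proof}
By (i), the image of $G_K$ contains the normal $2$-subgroup of even sign changes. This subgroup acts on the $v_i$ by distinct nontrivial characters. So each $v_i$ is an eigenvector of $e$. As $e$ preserves $\ch(N)$, Lemma \ref{structure}(2) applied to $(v_i+v_j)/2$ shows that the eigenvalues $c_i$ are integers of the same parity.

Put $c=c(e)$ and $e_1=\prod_i(e-c_i\eps)$. Then $e_1$ kills $V$. For $(\rho,\rho')\in\mathcal R(\C)$ let
\[
y(\rho,\rho')=s_\rho+s_{\rho'}-l_o .
\]
Its Chern character lies in $V$, so $e_1y(\rho,\rho')=\iota(u(\rho,\rho'))$ for a unique point $u(\rho,\rho')\in E(\C)$. The function $u$ commutes with $\Aut(\C/K)$, hence is a $K$-morphism. By Lemma \ref{structure}(1),
\[
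y(\rho,\rho')+y(\bar\rho,\bar\rho')=\iota\bigl(x(\rho)+x(\rho')\bigr).
\]
Applying $e_1$, we get \eqref{half} with the integer $c(e_1)=\prod_i(c-c_i)$. By (ii) this integer is even. So $c\equiv c_i\pmod 2$.

Let $r>n$ be a power of $2$. The element $e_1(e-c\eps)^{r-n}$ kills $V$ and $H^-(Q)$, so its supertrace is even by (iii). It is congruent to $(e-c\eps)^r$ modulo $2\cE(K)$. Hence $\str(e-c\eps)=\str(e)-cn$ is even.
\end{proof}

Call a rationally connected $K$-variety \emph{admissible} if it satisfies over $K$ one of the conditions (a), (b), (c) of Theorem \ref{main}, or if
\begin{itemize}
\item[(d)] it is the Weil restriction of a rationally connected variety over a quadratic extension of $K$.
\end{itemize}
The three rules of Section 2 hold. We come to the central step, which is hypothesis (2) of Proposition \ref{induction}.

\begin{thm}\label{step}
If $\bP(K)$ holds and $Y$ is an admissible $K$-variety, then $\bP(K(Y))$ holds.
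\end{thm}

\begin{proof}
Condition (i) is unchanged by a regular extension. A morphism $\mathcal R_{K(Y)}\to E_{K(Y)}$ is a rational map $\mathcal R_K\times Y\dashrightarrow E_K$. It is constant along $Y$, since $Y$ is rationally connected. So (ii) persists.

Suppose that $e\in\cE(K(Y))$ kills $V$ and $H^-(Q)$ and has odd supertrace. Its image $e(T)$ consists of Galois invariant even classes, so lies in $T$. Lemma \ref{descent} gives $e'\in\cE(K)$ of odd supertrace. By Lemma \ref{link}, \emph{the integer $c(e')$ and all the eigenvalues of $e'$ on $V$ are odd}. We contradict this in each case, using the $G_K$-equivariant maps
\[
\theta_j\colon H^-(Q)\to T\otimes H^-(Y),\qquad\theta_j\colon V\to T\otimes H^+(Y).
\]

In case (a) the maps on the left vanish. By Lemma \ref{descent}(A), $c(e')=0$.

In case (b) the group $G_K$ acts trivially on $T\otimes H^+(Y)$, while $V$ has no nonzero trivial quotient. So the maps on the right vanish and $e'$ kills $V$.

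In case (c), note that a Sylow $2$-subgroup of the symmetric group on $n$ letters has an orbit of size greater than $n/2$. By (i), $G_K$ has an orbit of more than $n/2\ge b$ cones. The corresponding $v_i$ span a subrepresentation $V'$. It is absolutely irreducible, because the even sign changes act on the $v_i$ by distinct characters. Now $T\otimes H^+(Y)$ is a sum of representations of dimension at most $b$. So the $\theta_j$ vanish on $V'$, and $e'$ kills $V'$.

In case (d), Lemma \ref{descent}(B) shows that $e'/2$ preserves the lattice $H^-(Q)_\Z$. Its eigenvalue $c(e')/2$ is therefore an integer.
\end{proof}

It remains to start the induction.

\begin{prop}\label{start}
The property $\bP(k)$ holds.
\end{prop}

\begin{proof}
Condition (i) follows from Lemma \ref{cohomology}.

For (ii), let $I$ be the $\Qb$-variety of tuples $(q,x,x',\Pi,\Pi')$, where $q\in S$, the points $x,x'\in E$ are distinct, and $\Pi,\Pi'\subset\PP^4$ are planes on which $q(x)$ and $q(x')$ respectively vanish. As $\cL$ separates points, $I$ is a vector bundle over the product of $(E\times E)\setminus\Delta$ with two Grassmannians. The generic fibre of $I\to S$ maps onto $\mathcal R$. A morphism $u\colon\mathcal R\to E_k$ thus gives a rational map $I\dashrightarrow E$, which must factor through a morphism $u_0\colon E\times E\to E$. Equation \eqref{half} becomes $2u_0(x,x')=c(x+x')$. This forces $c$ to be even.

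For (iii), we prove that every $e\in K_0(Q\times Q)$ satisfies
\begin{equation}\label{base}
\str(\eps e\eps)\equiv c(\eps e\eps)\pmod 2 .
\end{equation}
Let $\mathcal Q\subset S\times P$ be the universal hypersurface. The projection $\mathcal Q\times_S\mathcal Q\to P\times P$ is a vector bundle over the diagonal and a vector bundle over its complement. We apply localization and homotopy invariance for coherent sheaves, then restrict to the generic point of $S$. This shows that $K_0(Q\times Q)$ is generated by the classes
\[
(t^i\boxtimes t^j)\cdot(f\times f)^*\kappa\qquad\text{and}\qquad\Delta_*\bigl(z\cdot[\cO_Q(j)]\bigr),
\]
with $i,j\in\Z$, $\kappa\in K_0(E\times E)$ and $z\in R=K_0(E)$. Both sides of \eqref{base} are additive, so it suffices to treat these classes.

\smallskip
\emph{Classes of the first kind.} Call an element of $R$ \emph{even} if its rank and degree are even. Such elements form an ideal. Let $\Lambda$ be the image of $R[t,t^{-1}]$ in $K_0(Q)$. We claim that
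\begin{equation}\label{even}
f_*(\lambda\cdot\eps\lambda')\ \text{ is even for all }\lambda,\lambda'\in\Lambda .
\end{equation}
The polynomial $\delta=(1-t)(1-\cL^{-1}t^2)$ has degree $3$ and invertible extreme coefficients, so $\Lambda=R+Rt+Rt^2+\delta\Lambda$. The first three summands are killed by $\eps$. In view of \eqref{projector}, it is enough to show that $f_*(\delta\lambda)$ is even for all $\lambda\in\Lambda$. The class of $Q$ in $K_0(P)$ is $1-\cL^{-1}t^2$. Modulo polynomials with even coefficients,
\[
\delta\cdot(1-\cL^{-1}t^2)\equiv(1-t)(1+t^4)\equiv(1-t)^5,
\]
and $(1-t)^5=0$ on $\PP^4$. This proves \eqref{even}.

For $e$ of the first kind, $\eps e\eps=AB$, where $B(y)=\kappa(f_*(t^i\cdot\eps y))$ and $A(z)=z\cdot\eps t^j$. Its traces on $H^+(Q)$ and $H^-(Q)$ are those of $BA$ on $H^+(E)$ and $H^-(E)$. By \eqref{even}, $BA$ is the composite of $\kappa$ with multiplication by an even class. So it is divisible by $2$ on $H(E)_\Z$, and it acts on $H^1(E)$ by an even scalar. Both sides of \eqref{base} are even.

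\smallskip
\emph{Classes of the second kind.} Here $e$ is multiplication by $z\cdot[\cO_Q(j)]$. It has supertrace $n\rk z$, and trace $8\rk z$ on $H^-(Q)$. By \eqref{projector}, the traces of $\pi e$ on $H^\pm(Q)$ are those of multiplication by $z\tau_j$ on $H^\pm(E)$, where
\[
\tau_j=3\varphi(j)-10\varphi(j-1)+(10+\cL^{-1})\varphi(j-2).
\]
Both of these traces equal $2\rk(z\tau_j)$. Hence
\[
\str(\eps e\eps)=n\rk z,\qquad c(\eps e\eps)=(4-\rk\tau_j)\rk z .
\]
Modulo $2$, the integer $\rk\tau_j$ equals $\rk\varphi(j)-\rk\varphi(j-2)=2j(j+1)+1$. As $n$ is odd too, \eqref{base} follows.
\end{proof}

\begin{lem}\label{nosection}
If $\bP(K)$ holds, then $f$ has no section over $K$. In other words, the five-dimensional quadratic form $q$ is anisotropic over $K(E)$.
\end{lem}

\begin{proof}
Let $C\subset Q_K$ be a section, and let $\mathcal N=\cO(1)|_C$, regarded as a line bundle on $E_K$ of degree $a$. Put $e=\eps\,([\cO_C]\boxtimes[\cO_C])\,\eps$. It acts by
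\[
y\longmapsto\chi\bigl([\cO_C]\cdot\eps y\bigr)\,\eps[\cO_C].
\]
The linear form appearing here is $G_K$-invariant and vanishes on odd classes. So $e$ kills $V$ and $H^-(Q)$. Since $C$ is a curve in a fourfold, $\chi([\cO_C]^2)=0$. By \eqref{projector},
\begin{align*}
\str(e)=-\chi\bigl([\cO_C]\cdot\pi[\cO_C]\bigr)
&=-\chi\bigl(E,\ 3-10\mathcal N^{-1}+(10+\cL^{-1})\mathcal N^{-2}\bigr)\\
&=12a+m .
\end{align*}
This is odd, contrary to (iii).
\end{proof}

To pass from this quadratic form to a rationally connected variety, we use the following result of Hogadi and Xu (\cite{HX}, Theorem 1.2).

\begin{thm}\label{HogadiXu}
Let $\mathcal X\to B$ be a dominant proper morphism from an integral variety to a smooth curve, over a field $k$ of characteristic zero. Suppose that the generic fibre is rationally connected. Then the fibre over any $k$-point contains a geometrically integral $k$-subvariety birational to a rationally connected variety.
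\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Proposition \ref{induction} with $p=2$. Hypothesis (0) is Proposition \ref{start}, and (2) is Theorem \ref{step}. For (1), let $L/K$ have odd degree. Condition (i) passes to a subgroup of odd index. A morphism violating (ii) over $L$ has a trace, for the group law of $E$, which violates (ii) over $K$ with the integer $[L:K]c$. A correspondence violating (iii) over $L$ has a transfer violating (iii) over $K$. Hypothesis (3) holds because finite Galois images stabilize, and morphisms and $K$-theory classes are defined at a finite stage.

We obtain a $2$-special field $F$ of cohomological dimension at most $1$ which satisfies $\bP$ and over which all admissible varieties have points. This gives assertion (1).

Let $L\ne F$ be a finite extension. As $G_F$ is a pro-$2$-group, $L$ contains a quadratic extension $L_0$ of $F$. If $Y$ is rationally connected over $L$, then $R_{L/F}Y=R_{L_0/F}(R_{L/L_0}Y)$ is admissible, so $Y(L)\ne\varnothing$. This gives assertion (2).

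Finally, let $y_0,\dots,y_4$ range over $H^0(E,\cO((2m+1)o))$. The expression $q(y_0,\dots,y_4)$ is a section of $\cO((5m+2)o)$. Its vanishing defines an intersection
\[
X_0\subset\PP^{10m+4}_k
\]
of $5m+2$ quadrics. By Lemma \ref{nosection}, $X_0(F)=\varnothing$. Join this system of quadrics by a line to a system defining a smooth complete intersection, which is Fano. Apply Theorem \ref{HogadiXu} to the closure of the generic fibre of this family, and resolve singularities. We obtain a rationally connected $k$-variety $X$ with a morphism to $X_0$. Then $X(F)=\varnothing$. Since $F$ has no nontrivial extension of odd degree, assertion (3) follows. In particular $F$ is not algebraically closed, so its cohomological dimension is exactly $1$.
\end{proof}

\section{Hypersurfaces of prime power degree}

Let $d\ge5$ be a power of $p$. Let $X\subset\PP^d_k$ be the generic hypersurface of degree $d$, where $k$ is generated over $\Qb$ by the coefficients. Embed $k$ in $\C$ so that $X_\C$ is very general. Write $H(X)=T\oplus V$, where $T$ is spanned by the powers of the hyperplane class and $V$ is the primitive cohomology.

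The Mumford--Tate group of $V$ contains a subgroup of finite index of the monodromy group (\cite{Deligne}, Proposition 7.5). The latter has finite index in the orthogonal or symplectic group of the primitive lattice \cite{Beauville}. Thus $V$ is an irreducible Hodge structure with noncommutative Mumford--Tate group. By Griffiths' description of primitive cohomology (\cite{Voisin}, \S6.1), $V^{d-2,1}\ne0$.

Since $\chi(X,\cO_X)=1$, the kernel $[\cO_{X\times X}]$ is idempotent. We apply Section 2 with $Z=X$ and $\eps=1-[\cO_{X\times X}]$. For any $e\in K_0(X\times X)$,
\begin{equation}\label{strX}
\str(\eps e\eps)=\chi(X,\Delta^*e)-\chi(X\times X,e).
\end{equation}
In this section, $\bP(K)$ means that every $e\in\cE(K)$ which kills $V$ has supertrace divisible by $p$.

\begin{lem}\label{startX}
The property $\bP(k)$ holds. If $\bP(K)$ holds, then $X(K)=\varnothing$.
\end{lem}

\begin{proof}
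Let $\Lambda\subset K_0(X)$ be the image of $K_0(\PP^d)$, and $t=[\cO(-1)]$. In $K_0(\PP^d)/p$, the class $1-t^d$ of $X$ equals the class $(1-t)^d$ of a point. Hence
\begin{equation}\label{chirank}
\chi(X,\lambda)\equiv\rk\lambda\pmod p\qquad\text{for }\lambda\in\Lambda .
\end{equation}
The stratification argument of Proposition \ref{start} shows that every $e\in K_0(X\times X)$ has the form $\sum_i\lambda_i\boxtimes\lambda_i'+\Delta_*\lambda$, with $\lambda_i,\lambda_i',\lambda\in\Lambda$. Then $\eps e\eps$ acts on $V$ by $\rk\lambda$. If this rank is zero, $\chi(\Delta^*\Delta_*\lambda)=0$, and \eqref{strX} gives
\[
\str(\eps e\eps)=\sum_i\bigl(\chi(\lambda_i\lambda_i')-\chi(\lambda_i)\chi(\lambda_i')\bigr)-\chi(\lambda).
\]
This is divisible by $p$, by \eqref{chirank}.

If $x\in X(K)$, then $\eps([\cO_x]\boxtimes[\cO_x])\eps$ kills $V$ and has supertrace $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
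Call a rationally connected variety $Y$ admissible if no twist of $V$ is a Hodge substructure of $H(Y)$. The rules of Section 2 hold. Hypothesis (0) of Proposition \ref{induction} is Lemma \ref{startX}, (1) follows by transfer, and (3) holds because $K_0$ commutes with increasing unions of fields.

For (2), suppose that $e\in\cE(K(Y))$ kills $V$ and has supertrace prime to $p$. Its image $e(T)$ consists of sums of Hodge classes, so lies in $T$. As $V$ is irreducible and $Y$ is admissible, the maps $\theta_j\colon V\to T\otimes H(Y)$ vanish. Lemma \ref{descent}(A) then gives $e'\in\cE(K)$ contradicting $\bP(K)$.

Proposition \ref{induction} now provides $F$, and $X(F)=\varnothing$ by Lemma \ref{startX}. A variety with $h^{i,j}=0$ for $|i-j|\ge d-3$ is admissible, because $V^{d-2,1}\neq0$. A diagonal Fano hypersurface has an obvious point if one of its coefficients is zero. Otherwise it is geometrically a Fermat hypersurface, whose cohomology has commutative Mumford--Tate group, so it is admissible.
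\end{proof}

\section{An application, and some remarks}

\begin{proof}[Proof of Corollary \ref{tower}]
Let $k$, $X$ and $F$ be as in the proof of Theorem \ref{main}. A $p$-special field is large: on a smooth connected variety over it, the rational points are Zariski dense as soon as there is one (\cite{Jarden}, \S5.8).

We show by induction that $Y_i(F)$ is dense in $(Y_i)_F$. Spread out the birational description of the generic fibre of $Y_{i+1}\to Y_i$ over a dense open subset of $Y_i$. The fibres over the $F$-points of this subset are birational to varieties of the same type; in case (b) one spreads out the cycles as well. These varieties have $F$-points, by Theorem \ref{main}(1) or by \cite{Serre}, III.2.4, and hence dense sets of $F$-points. So $Y_{i+1}(F)$ is dense.

A rational map $Y_r\dashrightarrow X$ would then produce an $F$-point of $X$, and there is none.
\end{proof}

\textbf{Remarks.}
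\par\nobreak

(1) The curve $E$ has positive genus so that $Q$ has cohomology of both parities. A smooth complete intersection has interesting cohomology in only one parity. In the proof of Theorem \ref{step} it can therefore interact with $V$ or with $H^-(Q)$, but not with both, and Lemma \ref{link} shows that both are needed.

\medskip

(2) The existence of rational points on all smooth Fano complete intersections does not pass from a field to its field of Puiseux series. Indeed, the generic member of the one-parameter family used in the proof of Theorem \ref{main} is a smooth Fano intersection of quadrics. A point on it with coordinates in Puiseux series over $F$ would specialize to an $F$-point of $X_0$. Compare the transfer principles of \cite{GK}.

\medskip

(3) Our examples are $s$ quadratic forms in $2s+1$ variables, and one form of degree $d$ in $d+1$ variables. They do not decide whether, over a field of cohomological dimension $1$, every hypersurface of degree $d$ in $\PP^n$ with $d^2\le n$ has a zero-cycle of degree $1$.

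\end{document}
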